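\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{define}{Definition}
\def\Pr{{\rm Pr}}
\def\VER{{\rm VER}}
\def\CON{{\rm CON}}
\def\BIN{{\rm BIN}}
\def\cS{{\cal S}}
\def\cT{{\cal T}}
\def\cX{{\cal X}}
\def\cY{{\cal Y}}
\def\cM{{\cal M}}
\def\cC{{\cal C}}
\def\ts{\tilde{s}}
\def\tP{\tilde{P}}

\begin{document}
\title{Commitment capacity region of two-way channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal rates of bit-string commitment over every finite two-way channel. In such a channel both parties choose an input and both receive an output, so the model covers every finite randomized two-party functionality. The parties may commit to each other simultaneously, the protocol may be interactive and adaptive, and either party may deviate arbitrarily. The capacity region has a single-letter form. It is generated by two conditional entropies under independent inputs, whose distributions must satisfy a condition that we call rigidity. We prove a strong converse, and we attain the region with exponentially small errors by an explicit protocol. No assumption is made on the transition probabilities. For one-way channels, rigidity reduces to the known deletion of redundant inputs. In general it is a condition on sets of inputs, deleting redundant inputs can overestimate the capacity by an unbounded factor, and the capacity is NP-hard to approximate. For the binary multiplying channel, whose transmission capacity is unknown, the commitment capacity region is exactly Shannon's inner bound.
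\end{abstract}

\section{Introduction}\label{S1}
\IEEEPARstart{I}{n} bit-string commitment, Alice fixes a message that stays hidden from Bob until she opens it, and she cannot change it in the meantime. Noiseless communication does not realize this task with information-theoretic security, but a noisy channel does \cite{CC}. Winter, Nascimento and Imai \cite{WNI} found the optimal rate, called the commitment capacity, for a discrete memoryless channel from Alice to Bob. Hayashi \cite{Hayashi} extended their formula to continuous systems by means of secure list decoding. The rate has also been studied for correlated sources \cite{IMNW04,IMNW06,TW}, unfair and unstructured noise \cite{CDN,WHT}, classical-quantum channels \cite{HW}, multiple-access and broadcast channels \cite{CB}, and Gaussian channels \cite{CDBW}.

In these models no party both controls an input and observes an output. The general memoryless resource for two parties is Shannon's two-way channel \cite{Shannon}, which cryptographers call a randomized two-party functionality. It includes channels with noisy feedback, full-duplex links, oblivious transfer, and the secure evaluation of any finite function. Kraschewski, Maji, Prabhakaran and Sahai \cite{KMPS} characterized the functionalities that suffice for secure computation against active parties, and hence for commitment. To our knowledge, the optimal commitment rate has not been known in this generality. Three problems stand in the way.

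\begin{description}
\item[(P1)] A dishonest party can decide which input to claim after seeing the output. Suppose that Alice's inputs $0$ and $1$ feed a binary symmetric channel, while a third input $*$ gives the same uniform bit to both parties. None of these inputs can be imitated by the other two. Yet Alice can imitate a uniform choice between $0$ and $1$. She sends $*$, learns Bob's output, and makes up a plausible input, which she can later change.
\item[(P2)] Adaptation correlates the inputs of the two parties. For message transmission, this has left the capacity region open even for the binary multiplying channel \cite{Schalkwijk,BMC}.
\item[(P3)] Bob checks Alice's opening against his private observations. If he also commits, his own opening discloses these observations.
\end{description}

This paper resolves the three problems and gives the capacity region of every finite two-way channel.

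First, we call an input distribution \emph{rigid} when a party cannot imitate it and still retain a choice of what to claim. The capacity region is the convex hull of the rectangles with corners $(H(S|T),H(T|S))$. Here $S$ and $T$ are minimal sufficient statistics of the two parties' input-output pairs, and the inputs are independent with rigid distributions.

Second, for the converse, we turn any honest strategy into an undetectable dishonest one that uses only rigid distributions. The dishonest party keeps a posterior distribution of the honest view and samples from it when needed. Running two such strategies against each other deals with (P1) and (P2) together.

Third, for the direct part, each party secretly reserves a few positions for tests and writes random symbols at these positions of the string that it will open. The test positions then remain sufficiently hidden after the opening, which deals with (P3).

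Section \ref{S2} recalls earlier results, and Section \ref{S3} defines the task. Section \ref{S4} introduces rigidity and the region. The main theorems are stated in Section \ref{S5} and applied in Section \ref{S6}. Sections \ref{S7} and \ref{S8} contain the proofs of the converse and direct theorems.

\section{Review of existing results for bit-string commitment}\label{S2}
Logarithms have base $2$, $h$ is the binary entropy, and ${\cal P}(\cX)$ is the set of distributions on $\cX$. We write $\bm{1}_x$ for the point mass at $x$. Two known formulas are special cases of our result.

\begin{proposition}[\cite{WNI}]\label{Pro1}
Let $\{W_x\}_{x\in\cX}$ be a finite channel from Alice's input $X$ to Bob's output $V$. Let $\cX_0$ contain one input for each extreme point of the convex hull of $\{W_x\}$. Then Alice's commitment capacity is $\max_{P\in{\cal P}(\cX_0)}H(X|V)$. \hfill$\square$
\end{proposition}

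\begin{proposition}[\cite{IMNW04,TW}]\label{Pro2}
Suppose that Alice and Bob observe independent copies of a finite pair $(U,V)$, and let $S$ be the minimal sufficient statistic of $U$ for $V$. Then Alice's commitment capacity is $H(S|V)$, and the strong converse holds. \hfill$\square$
\end{proposition}

We also build on several earlier ideas. Conditional entropies of sufficient statistics are among the monotones of Wolf and Wullschleger \cite{WW}. Resampling the committer's view is the usual basis of a converse \cite{WNI}. Combining a short hash challenge with privacy amplification is the method of \cite{DKS,IMNW06}. Linear-algebraic redundancy of individual inputs of a two-party functionality, and statistical tests based on it, appear in \cite{KMPS}. Secret test positions resemble the watchlists of \cite{IPS}. The order behind rigidity is Blackwell's comparison of experiments \cite{Blackwell}, and we obtain maximal elements as in Choquet theory \cite{Phelps}.

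A random function $f$ with values in $\{0,1\}^k$ is \emph{universal2} if $\Pr[f(\sigma)=f(\sigma')]\le2^{-k}$ for all $\sigma\ne\sigma'$. We use the leftover hash lemma in the following form.

\begin{proposition}[\cite{DORS}]\label{LHL}
Let $f$ be universal2 and independent of the finite variables $(\Sigma,E)$. The variational distance between $(E,f,f(\Sigma))$ and the triple in which $f(\Sigma)$ is replaced by an independent uniform string is at most $\frac12\big(2^k\sum_e\max_\sigma\Pr[\Sigma=\sigma,E=e]\big)^{1/2}$. \hfill$\square$
\end{proposition}

\section{Problem setting}\label{S3}
A two-way channel is a conditional distribution $W(u,v|x,y)$ on finite alphabets. Alice inputs $x\in\cX$ and receives $u$. Bob inputs $y\in\cY$ and receives $v$. Honest and dishonest parties have access to the same alphabets.

Alice has a message $M_A\in\cM_A$ and Bob has a message $M_B\in\cM_B$. They have independent private randomness. A party's \emph{view} consists of its message, its randomness, and everything it has sent or received. All variables take finitely many values. A protocol has two phases.

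\begin{description}
\item[(i)] (Commit Phase) The channel is used $n$ times in succession. The parties may exchange noiseless messages before, between and after these uses. Every input and message may depend on the sender's current view. A party may abort, after which it sends nothing and rejects every opening.
\item[(ii)] (Reveal Phase) Alice opens by sending a pair $(m,z)$ computed from her view, with $m=M_A$. Bob accepts or rejects as a function of this pair and his view of Commit Phase. Bob opens in the same way. The openings may occur in either order.
\end{description}

Alice's commitment is evaluated by three conditions.
\begin{description}
\item[(VER)] ~If both parties are honest, then for all messages Bob accepts Alice's opening with probability at least $1-\delta_{\VER,A}$.
\item[(CON)] ~Let Alice be honest. Let Bob behave arbitrarily in Commit Phase, then attempt an opening and learn Alice's decision. For any two values of $M_A$, the distributions of his view have variational distance at most $\delta_{\CON,A}$.
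\item[(BIN)] ~Let Bob be honest, with any message. Let Alice behave arbitrarily in Commit Phase, then receive Bob's opening and produce two openings $(m,z)$ and $(m',z')$. The probability that $m\ne m'$ and Bob would accept both is at most $\delta_{\BIN,A}$.
\end{description}
Put
\begin{align}
e_A:=\delta_{\VER,A}+\delta_{\CON,A}+\sqrt{\delta_{\BIN,A}},
\end{align}
and define $e_B$ by exchanging the parties. When $|\cM_B|=1$, Bob's opening can be empty and always accepted. Then $e_B=0$, and we have the usual one-directional task of \cite{WNI,Hayashi}.

A sequence of protocols has rates $(R_A,R_B)$ if $\frac1n\log|\cM_A|\to R_A$ and $\frac1n\log|\cM_B|\to R_B$. The \emph{commitment capacity region} ${\cal R}$ is the closure of the set of rates of sequences with $e_A+e_B\to0$. Alice's commitment capacity is $C_A:=\max\{R_A\,|\,(R_A,0)\in{\cal R}\}$.

\section{Information quantities and regions}\label{S4}
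\subsection{Information quantities}
We call $a=(x,u)$ Alice's \emph{letter} and $b=(y,v)$ Bob's letter, and form the matrix $w(a,b):=W(u,v|x,y)$. Letters with a zero row or column never occur, and we delete them.

Two letters of Alice are in the same \emph{class} if their rows are proportional. Two letters of Bob are in the same class if their columns are proportional. Denote the classes by $s(a)\in\cS$ and $t(b)\in\cT$. Choosing one representative from each class gives
\begin{align}
w(a,b)=c(a)\,\omega(s(a),t(b))\,d(b)\label{fac}
\end{align}
with $c(a),d(b)>0$. The rows of $\omega$ are nonzero and pairwise non-proportional, and so are its columns. For $P\in{\cal P}(\cX)$ and $Q\in{\cal P}(\cY)$, define
\begin{align}
\mu_P(s):=\sum_{a=(x,u):\,s(a)=s}P(x)c(a),\qquad
\nu_Q(t):=\sum_{b=(y,v):\,t(b)=t}Q(y)d(b).
\end{align}
These are linear in $P$ and $Q$. Under independent inputs with distributions $P$ and $Q$, the classes $S,T$ of the two letters satisfy
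\begin{align}
\Pr[S=s,T=t]=\mu_P(s)\,\omega(s,t)\,\nu_Q(t).\label{joint}
\end{align}
We write $H(S|T)_{P,Q}$ and $H(T|S)_{P,Q}$ for the conditional entropies of \eqref{joint}. The classes themselves depend only on $W$, even when $P$ or $Q$ does not have full support.

\subsection{Rigid distributions}
\begin{define}
An \emph{attack} on $P\in{\cal P}(\cX)$ is a pair of a distribution $\tP\in{\cal P}(\cX)$ and a transition matrix $K$ on $\cS$ such that
\begin{align}
\sum_{\ts}\mu_{\tP}(\ts)K(s|\ts)\,\omega(\ts,t)=\mu_P(s)\,\omega(s,t)\quad\hbox{for all }s,t.\label{att}
\end{align}
It is \emph{trivial} if $\mu_{\tP}(\ts)K(s|\ts)=0$ whenever $s\ne\ts$. The distribution $P$ is \emph{rigid} if every attack on it is trivial. Rigidity of $Q\in{\cal P}(\cY)$ is defined by exchanging the parties. \hfill$\square$
\end{define}

In an attack, Alice draws her input from $\tP$, obtains the class $\ts$, and claims a class $s$ drawn from $K(\cdot|\ts)$. Equation \eqref{att} says that no input of Bob can distinguish this from an honest use of $P$. In the variables $\tP$ and $\lambda(\ts,s):=\mu_{\tP}(\ts)K(s|\ts)\ge0$, attacks are described by the linear equations
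\begin{align}
\sum_s\lambda(\ts,s)=\mu_{\tP}(\ts),\qquad
\sum_{\ts}\lambda(\ts,s)\,\omega(\ts,t)=\mu_P(s)\,\omega(s,t).\label{lin}
\end{align}
Hence one linear program decides whether a given $P$ is rigid. The next two lemmas are proved in the appendices.

\begin{lem}\label{L1}
(i) Every $P$ admits an attack $(\tP,K)$ in which $\tP$ is rigid.
(ii) If $P$ is rigid, so is every distribution whose support is contained in that of $P$.
(iii) Every attack with $\tP=P$ is trivial. \hfill$\square$
\end{lem}

\begin{lem}\label{L2}
Let $P$ be rigid. There is a function $\Delta$ with $\lim_{\eta\to0}\Delta(\eta)=0$ and the following property. If $\tP\in{\cal P}(\cX)$ and $\lambda\ge0$ satisfy every equation in \eqref{lin} up to an additive error $\eta$, then
\begin{align*}
\sum_{\ts\ne s}\lambda(\ts,s)\le\Delta(\eta),\qquad\max_s|\mu_{\tP}(s)-\mu_P(s)|\le\Delta(\eta).
\end{align*}\hfill$\square$
\end{lem}

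\subsection{Region}
Define
\begin{align}
\cC:={\rm conv}\bigcup_{P,Q\ {\rm rigid}}\big[0,H(S|T)_{P,Q}\big]\times\big[0,H(T|S)_{P,Q}\big].
\end{align}
By Lemma \ref{L1}, the rigid distributions form a nonempty union of closed faces of the probability simplex. Thus $\cC$ is compact.

\section{Results for two-way channels}\label{S5}
\subsection{Statements of results}
The following results hold for every finite two-way channel.

\begin{thm}[Strong converse]\label{TC}
If a sequence of protocols has rates $(R_A,R_B)\notin\cC$, then $\liminf_{n\to\infty}(e_A+e_B)\ge1$. \hfill$\square$
\end{thm}

\begin{thm}[Direct theorem]\label{TD}
Let $(R_A,R_B)\in\cC$ and $\gamma>0$. There is $c>0$ such that, for all large $n$, some protocol satisfies
\begin{align*}
\log|\cM_A|\ge n(R_A-\gamma),\qquad\log|\cM_B|\ge n(R_B-\gamma),\qquad e_A+e_B\le2^{-cn}.
\end{align*}
The number of its noiseless messages does not depend on $n$. \hfill$\square$
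\end{thm}

\begin{corollary}\label{Cor1}
We have ${\cal R}=\cC$. In particular,
\begin{align}
C_A=\max_{P\ {\rm rigid}}\ \max_{y:\ \bm{1}_y\ {\rm rigid}}H(S|V,Y=y).\label{CA}
\end{align}\hfill$\square$
\end{corollary}
\begin{IEEEproof}
The first statement combines the two theorems. By \eqref{fac}, the conditional distribution of $S$ given Bob's letter depends only on its class. So $H(S|T)_{P,Q}=\sum_yQ(y)H(S|V,Y=y)$. If $Q$ is rigid and $Q(y)>0$, then $\bm{1}_y$ is rigid by Lemma \ref{L1}(ii). This gives \eqref{CA}.
\end{IEEEproof}

\subsection{Outline of proofs}
For Theorem \ref{TC}, both parties apply Lemma \ref{L1}(i) at every use to the posterior distribution of their honest input. Binding forces Alice's message to be almost determined by her classes and the noiseless messages. Bob can list the likely sequences of her classes, and concealing forces this list to be almost as large as $\cM_A$.

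For Theorem \ref{TD}, the parties use independent rigid inputs. By Lemma \ref{L2}, a party who passes a frequency test must report almost all of its true classes, and must have used an input distribution almost equivalent to the prescribed one. The first fact gives binding and the second gives concealing. The honest parties only sample from fixed distributions, count, and evaluate hash functions.

\section{Application to specific channels}\label{S6}
\subsection{Sources and one-way channels}
If a party has only one input, its only distribution is rigid by Lemma \ref{L1}(i). For a source, the region is therefore the rectangle with corner $(H(S|T),H(T|S))$. Both parties attain the rate of Proposition \ref{Pro2} from the same samples.

For a one-way channel, Alice's classes are the distinct distributions $W_x$. Equation \eqref{att} writes each used $W_x$ as a mixture of the distributions actually sent. So $P$ is rigid exactly when it uses only extreme points, and \eqref{CA} becomes Proposition \ref{Pro1}. In addition, the receiver can commit at the same time at rate $H(T|X)$. For the binary symmetric channel with crossover probability $p\in(0,1/2)$, the region is the square $[0,h(p)]^2$.

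\subsection{Binary multiplying channel}
Let $x,y\in\{0,1\}$ and $u=v=xy$. With the letters ordered as $(0,0),(1,0),(1,1)$, we have
\begin{align*}
w=\omega=\begin{pmatrix}1&1&0\\1&0&0\\0&0&1\end{pmatrix}.
\end{align*}
Summing \eqref{att} over $s$ in the last column gives $\tP(1)=P(1)$. By Lemma \ref{L1}(iii) every $P$ is rigid, and by symmetry so is every $Q$. With $p=P(0)$ and $q=Q(0)$, we obtain
\begin{align}
{\cal R}={\rm conv}\bigcup_{p,q\in[0,1]}[0,q\,h(p)]\times[0,p\,h(q)].
\end{align}
Shannon's inner bound for transmission \cite{Shannon} is the same expression with $p=P(1)$ and $q=Q(1)$, so the two sets coincide. Adaptive codes exceed this bound for transmission \cite{Schalkwijk}. For commitment it is exact.

\subsection{Channels defined by graphs}
Take a graph on $N\ge2$ vertices with independence number $\alpha$. Bob has a single input, and his output $V$ is a vertex. Alice's inputs are the vertices and the edges.
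\begin{itemize}
\item On a vertex $x$, her output is constant. With probability $1/N$ we set $V=x$, and otherwise $V$ is uniform. Call this distribution $W_x$.
\item On an edge $\{x,x'\}$, $V$ has distribution $(W_x+W_{x'})/2$, and Alice also receives $V$.
\end{itemize}

\begin{thm}\label{TG}
For this channel every point mass is rigid, and
\begin{align}
(1-1/N)\log\alpha\le C_A\le\log(\alpha+1).\label{graph}
\end{align}
Consequently, it is NP-hard to approximate the commitment capacity of a two-way channel within any fixed additive constant. \hfill$\square$
\end{thm}
\begin{IEEEproof}
Up to scaling, Alice's rows are the $W_x$, which come from vertices, and the point masses $\bm{1}_v$, which come from edges. A point mass is not a mixture of other rows. Hence a distribution concentrated on one edge is rigid.

Let $P$ be supported on an independent set, and let $(\tP,K)$ be an attack on it. Summing \eqref{att} over $s$ shows that $P$ and $\tP$ give the same distribution of $V$. Since the $W_x$ are linearly independent,
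$P(x)=\tP(x)+\frac12\sum_{e\ni x}\tP(e)$ for each vertex $x$, where $e$ ranges over edges. Every edge has an endpoint with $P(x)=0$. So $\tP=P$, and $P$ is rigid by Lemma \ref{L1}(iii).

For any $P$ on the vertices, conditioning on the coin that selects the uniform output gives $H(S|V)\ge(1-1/N)H(P)$. The uniform distribution on a largest independent set gives the lower bound.

If $x$ and $x'$ are adjacent, the uniform distribution on them has a nontrivial attack. Alice inputs the edge, observes $v$, and claims $x$ with probability $W_x(v)/(W_x(v)+W_{x'}(v))$ and $x'$ otherwise. By Lemma \ref{L1}(ii), the vertices used by a rigid distribution are therefore independent. Given $V$, the class $S$ then has at most $\alpha+1$ values, which gives the upper bound.

Finally, \eqref{graph} implies $|C_A-\log\alpha|\le1$, and approximating $\alpha$ within any constant factor is NP-hard \cite{Zuckerman}.
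\end{IEEEproof}

For the complete graph no input is redundant, and the maximum of $H(S|V)$ over all input distributions is at least $(1-1/N)\log N$. The capacity is nevertheless at most one bit.

\section{Proof of converse theorem}\label{S7}
Fix a protocol, and let the honest parties' messages be independent and uniform. A party's \emph{record} consists of the classes of its letters so far and all noiseless messages so far. We denote the final records by $G_A=(\tilde S^n,F)$ and $G_B=(\tilde T^n,F)$.

\subsection{Undetectable strategy with rigid inputs}
\begin{lem}\label{L3}
Alice has a strategy $A^*$ for Commit Phase with the following properties.
\begin{description}
\item[(i)] Her $i$-th input is drawn with fresh randomness from a rigid distribution $P_i$, which is a function of her current record.
\item[(ii)] At the end she draws $\Xi_A$ with fresh randomness from a distribution $\pi(\cdot|G_A)$. Against every strategy of Bob, the joint distribution of $\Xi_A$ and Bob's view equals that of Alice's view and Bob's view when Alice is honest.
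\end{description}
Bob has a strategy $B^*$ with the corresponding properties. \hfill$\square$
\end{lem}

\begin{IEEEproof}
We define a distribution $\pi(\cdot|G)$ on honest views for every intermediate record $G$, and show by induction that (ii) holds at every moment. Initially, $\pi$ is the distribution of $M_A$ and Alice's private randomness.

\noindent{\bf Step 1:} Noiseless messages.

When Bob sends a message, Alice appends it to the record and to the view described by $\pi$. When Alice must send a message, she draws a view from $\pi(\cdot|G)$, sends the honest message for that view, and discards the view. She then conditions $\pi$ on the message and appends the message. The discarded view is independent of Bob's view given $G$, and it remains so given the message. Hence both updates preserve (ii).

\noindent{\bf Step 2:} Uses of the channel.

Let $x(\xi)$ be the honest input for the view $\xi$, and put
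\begin{align*}
P(x):=\sum_{\xi:\,x(\xi)=x}\pi(\xi|G).
\end{align*}
By a fixed rule, Alice selects an attack $(\tP,K)$ on $P$ with $\tP$ rigid, which exists by Lemma \ref{L1}(i). She draws her input from $P_i:=\tP$ and records the class $\ts$ of her letter. For letters of the form $a=(x(\xi),u)$, she sets
\begin{align}
\pi(\xi,a|G,\ts):=K(s(a)|\ts)\,\frac{\pi(\xi|G)\,c(a)}{\mu_P(s(a))},\label{upd}
\end{align}
and she gives all other pairs probability zero. If $\mu_P(s)=0$, then \eqref{att} gives $K(s|\ts)=0$ for every $\ts$ that can occur, so such classes are omitted. The fractions in \eqref{upd} sum to one over each remaining class. Thus \eqref{upd} is a distribution.

Now fix $G$, Bob's view and his input $y$. The probability that Bob obtains the letter $b=(y,v)$ and that a sample from the updated $\pi$ equals $(\xi,a)$ is
\begin{align*}
\sum_{\ts}\mu_{\tP}(\ts)\,\omega(\ts,t(b))\,d(b)\,\pi(\xi,a|G,\ts)
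\stackrel{(a)}{=}\pi(\xi|G)\,c(a)\,\omega(s(a),t(b))\,d(b)
\stackrel{(b)}{=}\pi(\xi|G)\,w(a,b),
\end{align*}
where $(a)$ uses \eqref{att} and $(b)$ uses \eqref{fac}. The right-hand side is the probability of drawing $\xi$ first and then using the channel honestly. So (ii) is preserved.

For records that cannot occur, we fix a rigid $P_i$ and a distribution $\pi$ arbitrarily.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{TC}}
\noindent{\bf Step 1:} Preparation.

Run $A^*$ against $B^*$. At the end, let Alice draw two independent samples $\Xi_A,\Xi_A'$ from $\pi(\cdot|G_A)$, and let Bob draw his sample $\Xi_B$. Let $M_A,M_A'$ be the messages in $\Xi_A,\Xi_A'$. Lemma \ref{L3} gives three facts.
\begin{description}
\item[(F1)] $(M_A,G_B)$ is distributed as when honest Alice plays against $B^*$.
\item[(F2)] $(G_A,\Xi_A,\Xi_A',\Xi_B)$ is distributed as when $A^*$ plays against honest Bob, whose view is $\Xi_B$.
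\item[(F3)] $(\Xi_A,\Xi_B)$ is distributed as the two views in an honest execution.
\end{description}
Here (F1) is the lemma for Alice, (F2) is the lemma for Bob, and (F3) follows from (F2) and the lemma for Alice.

Let $p_i(s|t)$ be the distribution in $s$ proportional to $\mu_{P_i}(s)\omega(s,t)$, or the uniform distribution if all these terms vanish. It is determined by Alice's record before the $i$-th use. Define
\begin{align}
Z_A:=-\sum_{i=1}^n\log p_i(\tilde S_i|\tilde T_i),
\end{align}
and define $Z_B$ symmetrically from Bob's rigid distributions $Q_i$.

\noindent{\bf Step 2:} Consequence of the security conditions.

We show that, for real $L$ and $r>0$,
\begin{align}
\Pr[Z_A\le L]\le\delta_{\VER,A}+\delta_{\CON,A}+\sqrt{\delta_{\BIN,A}+2^{-r}}+\frac{2^{L+r}}{|\cM_A|}.\label{one}
\end{align}
Let ${\cal H}(G_A)$ be the set of messages with probability at least $2^{-r}$ under $\pi(\cdot|G_A)$. It has at most $2^r$ elements.

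For a fixed value of $G_B=(\tilde T^n,F)$, the product $\prod_ip_i(\ts_i|\tilde T_i)$ is a probability distribution on $\ts^n\in\cS^n$, because $p_i$ depends only on $\ts^{i-1}$ and $F$. At most $2^L$ sequences have probability at least $2^{-L}$. Let ${\cal L}(G_B)$ be the union of ${\cal H}(\ts^n,F)$ over these sequences. Then $|{\cal L}(G_B)|\le2^{L+r}$.

The event ${\cal E}_1:=\{Z_A\le L,\ M_A\in{\cal H}(G_A)\}$ implies $M_A\in{\cal L}(G_B)$. Fix a message $m_0$. By (F1) and (CON),
\begin{align}
\Pr[{\cal E}_1]\le\delta_{\CON,A}+\frac1{|\cM_A|}\sum_m\Pr[m\in{\cal L}(G_B)|M_A=m_0]
\le\delta_{\CON,A}+\frac{2^{L+r}}{|\cM_A|}.\label{E1}
\end{align}

Let ${\cal E}_2$ be the event that $M_A\notin{\cal H}(G_A)$ and Bob, with view $\Xi_B$, accepts the honest opening for $\Xi_A$. Define ${\cal E}_2'$ in the same way from $\Xi_A'$. Given $(G_A,\Xi_B)$, these events are independent and equally likely. Jensen's inequality therefore gives $\Pr[{\cal E}_2]^2\le\Pr[{\cal E}_2\cap{\cal E}_2']$.

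The part of this intersection with $M_A\ne M_A'$ has probability at most $\delta_{\BIN,A}$, by (F2) and (BIN). The part with $M_A=M_A'$ has probability at most $2^{-r}$, by the definition of ${\cal H}$. Hence
\begin{align}
\Pr[{\cal E}_2]\le\sqrt{\delta_{\BIN,A}+2^{-r}}.\label{E2}
\end{align}
If $Z_A\le L$ and neither ${\cal E}_1$ nor ${\cal E}_2$ occurs, the opening for $\Xi_A$ is rejected. By (F3) this has probability at most $\delta_{\VER,A}$. Together with \eqref{E1} and \eqref{E2}, this proves \eqref{one}. The same bound holds with the parties exchanged.

\noindent{\bf Step 3:} Evaluation of $Z_A$ and $Z_B$.

The set $\cC$ is compact and convex, and it is closed under decreasing a coordinate within the nonnegative quadrant. Since $(R_A,R_B)\notin\cC$, there are $\beta\in[0,1]$ and $\eta>0$ such that
\begin{align}
\beta H(S|T)_{P,Q}+(1-\beta)H(T|S)_{P,Q}\le\beta R_A+(1-\beta)R_B-3\eta\label{sep}
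\end{align}
for all rigid $P,Q$.

Given everything before the $i$-th use, the two inputs are independent with rigid distributions $P_i,Q_i$. By \eqref{joint}, the $i$-th terms of $Z_A$ and $Z_B$ have conditional means $H(S|T)_{P_i,Q_i}$ and $H(T|S)_{P_i,Q_i}$. Their conditional second moments are at most $2|\cS|$ and $2|\cT|$, because $p(\log p)^2\le2$ on $[0,1]$. Chebyshev's inequality for sums of martingale differences, together with \eqref{sep}, gives
\begin{align*}
\Pr\big[\beta Z_A+(1-\beta)Z_B\le n(\beta R_A+(1-\beta)R_B-2\eta)\big]\to1.
\end{align*}
On this event, $Z_A\le n(R_A-2\eta)$ or $Z_B\le n(R_B-2\eta)$. By \eqref{one} with $r=n\eta$, these two events have probabilities at most $e_A+o(1)$ and $e_B+o(1)$. Thus $e_A+e_B\ge1-o(1)$. \hfill$\blacksquare$

\section{Proof of direct theorem}\label{S8}
We first fix rigid $P,Q$ and approach the point $(H(S|T)_{P,Q},H(T|S)_{P,Q})$. Time sharing is treated at the end. Let $\epsilon\in(0,1/4)$ be small. We call a probability \emph{negligible} if it is at most $2^{-cn}$ for large $n$, where $c>0$ may depend on $W,P,Q,\epsilon$, and the bound is uniform over the dishonest party's strategies.

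\subsection{Preparation}
Let $\bar\mu$ and $\bar\nu$ denote $\mu$ and $\nu$ for the uniform input distributions. All their entries are positive. Put
\begin{align*}
\psi(\rho):=h(\rho)+\rho\log\max(|\cS|,|\cT|).
\end{align*}
For $\rho\le1/2$, there are at most $2^{n\psi(\rho)}$ ways to choose at most $\rho n$ positions and label them with classes of one party. The same number bounds the size of a Hamming ball of radius $\rho n$ in $\cS^n$ or $\cT^n$.

Commit Phase has four stages. The lengths $\ell,k_A,k_B$ are chosen below, and $\cM_A=\{0,1\}^{k_A}$, $\cM_B=\{0,1\}^{k_B}$. A party aborts on receiving a malformed message.
\begin{description}
\item[(I)] Alice secretly puts each position into a set $I_A$, independently with probability $\epsilon$. At $i\notin I_A$ she draws her input from $P$, and at $i\in I_A$ she draws it uniformly. Let $s_i$ be the class of her letter. She sets $\sigma_i:=s_i$ for $i\notin I_A$, and draws $\sigma_i$ uniformly from $\cS$ for $i\in I_A$. Bob does the same with $Q$, and obtains $I_B$, classes $t_i$, and a string $\tau^n\in\cT^n$.
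\item[(II)] Bob sends a set $J_B$ that contains each position independently with probability $\epsilon$. Alice aborts if $|J_B|>2\epsilon n$. Otherwise she sends $(\sigma_i)_{i\in J_B}$. Bob aborts unless this string passes the test \eqref{test} with $(J,\theta)=(J_B,\epsilon)$. They repeat this with the roles exchanged, using a set $J_A$.
\item[(III)] Bob sends a universal2 function $g:\cS^n\to\{0,1\}^\ell$, and Alice returns $g(\sigma^n)$. They repeat this with the roles exchanged.
\item[(IV)] Alice sends a universal2 function $f:\cS^n\to\{0,1\}^{k_A}$ and the string $M_A\oplus f(\sigma^n)$. Bob does the same with $\tau^n$ and $M_B$.
\end{description}
A claimed string $(\hat\sigma_i)_{i\in J}$ passes Bob's test with parameters $(J,\theta)$ if
\begin{align}
\left|\frac{|\{i\in J\cap I_B\,|\,\hat\sigma_i=s,\ t_i=t\}|}{\epsilon\theta n}-\mu_P(s)\,\omega(s,t)\,\bar\nu(t)\right|\le2\epsilon\quad\hbox{for all }s,t.\label{test}
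\end{align}
Alice opens by sending $(M_A,\sigma^n)$. Bob accepts if he has completed Commit Phase, the opening agrees with her messages in (III) and (IV), and the string passes the test with $(J,\theta)=(\{1,\ldots,n\},1)$. Alice's test and Bob's opening are symmetric.

\subsection{Soundness of the test}
\begin{lem}\label{L4}
There is $\delta=\delta(\epsilon)$ with $\lim_{\epsilon\to0}\delta(\epsilon)=0$ and the following property. Let Bob be honest. Let Alice be arbitrary, and allow her to see Bob's opening after Commit Phase. Let $\ts_i$ be the class of her $i$-th letter, and let $\tP$ be the empirical distribution of her $n$ inputs. For each of Bob's two tests, the probability is negligible that he performs it, it passes, and one of the following fails:
\begin{align}
\max_s|\mu_{\tP}(s)-\mu_P(s)|&\le\delta,\label{sa}\\
|\{i\in J\,|\,\hat\sigma_i\ne\ts_i\}|&\le\delta\theta n.\label{sb}
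\end{align}
The same holds with the parties exchanged. \hfill$\square$
\end{lem}

\begin{IEEEproof}
By conditioning on her randomness, we may assume that Alice is deterministic.

\noindent{\bf Step 1:} Bob's test data given Alice's information.

Let $D$ consist of Alice's letters, $\tau^n$, $M_B$, and Bob's random choices for stages (II)--(IV). Suppose for the moment that Bob continues even if the test in (II) fails. Then all his messages, including his opening, are functions of $D$, and so are $J$ and Alice's claim $\hat\sigma$. We use this function of $D$ as the definition of $\hat\sigma$. It equals her actual claim whenever Bob actually performs the test.

Each input of Alice is a function of her earlier letters. Hence, given $D$, Bob's data at different positions are independent. If her $i$-th letter is $a$, then given her input, the probability of $a$ and $\tau_i$ together with $i\in I_B$ and $t_i=t$ is
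$\epsilon\,c(a)\,\omega(\ts_i,t)\,\bar\nu(t)/|\cT|$. The probability of $a$ and $\tau_i$ together with $i\notin I_B$ is $(1-\epsilon)\,c(a)\,\omega(\ts_i,\tau_i)\,\nu_Q(\tau_i)$. Bayes' rule gives
\begin{align}
\Pr[i\in I_B,\ t_i=t\,|\,D]&=\kappa_i\,\omega(\ts_i,t)\,\bar\nu(t),\label{post}\\
\kappa_i&:=\frac{\epsilon}{\epsilon\sum_{t'}\omega(\ts_i,t')\bar\nu(t')+(1-\epsilon)|\cT|\,\omega(\ts_i,\tau_i)\,\nu_Q(\tau_i)}\ \ge\ \frac{\epsilon}{c_0}.\label{kap}
\end{align}
Here $c_0\ge1$ depends only on $W$ and $Q$. Thus Alice cannot rule out that any given position is a test position.

\noindent{\bf Step 2:} Two concentration estimates.

Define
\begin{align*}
\lambda(\ts,s)&:=\frac1{\epsilon\theta n}\sum_{i\in J:\ \ts_i=\ts,\ \hat\sigma_i=s}\kappa_i,\\
\Lambda(\ts,s,t)&:=\frac{|\{i\in J\cap I_B\,|\,\ts_i=\ts,\ \hat\sigma_i=s,\ t_i=t\}|}{\epsilon\theta n}.
\end{align*}
By \eqref{post} and Hoeffding's inequality given $D$, except with negligible probability,
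\begin{align}
|\Lambda(\ts,s,t)-\lambda(\ts,s)\,\omega(\ts,t)\,\bar\nu(t)|\le\epsilon\quad\hbox{for all }\ts,s,t.\label{c1}
\end{align}

The set $J$ is independent of stage (I). So we may imagine that the membership of $i$ in $J$ is drawn at the $i$-th use, unseen by Alice. Given the past, with Alice's next input equal to $x$, the event $\{i\in J\cap I_B,\ \ts_i=\ts,\ t_i=t\}$ has probability $\epsilon\theta\,\mu_{\bm{1}_x}(\ts)\,\omega(\ts,t)\,\bar\nu(t)$. By the linearity of $\mu$ and Azuma's inequality, except with negligible probability,
\begin{align}
\Big|\sum_s\Lambda(\ts,s,t)-\mu_{\tP}(\ts)\,\omega(\ts,t)\,\bar\nu(t)\Big|\le\epsilon\quad\hbox{for all }\ts,t.\label{c2}
\end{align}

\noindent{\bf Step 3:} Use of rigidity.

Assume \eqref{c1} and \eqref{c2}, and assume that the test passes. The fraction in \eqref{test} is $\sum_{\ts}\Lambda(\ts,s,t)$. Therefore
\begin{align*}
\Big|\sum_s\lambda(\ts,s)-\mu_{\tP}(\ts)\Big|\,\omega(\ts,t)\,\bar\nu(t)&\le(|\cS|+1)\epsilon,\\
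\Big|\sum_{\ts}\lambda(\ts,s)\,\omega(\ts,t)-\mu_P(s)\,\omega(s,t)\Big|\,\bar\nu(t)&\le(|\cS|+2)\epsilon.
\end{align*}
Every $\bar\nu(t)$ is positive, and every row of $\omega$ has a positive entry. So \eqref{lin} holds up to an error $c_1\epsilon$, where $c_1$ depends only on $W$. Lemma \ref{L2} bounds the left-hand side of \eqref{sa} by $\Delta(c_1\epsilon)$. With \eqref{kap}, it also gives
\begin{align*}
\frac{|\{i\in J\,|\,\hat\sigma_i\ne\ts_i\}|}{c_0\theta n}\le\sum_{\ts\ne s}\lambda(\ts,s)\le\Delta(c_1\epsilon).
\end{align*}
We take $\delta$ to be the larger of $c_0\Delta(c_1\epsilon)$ and the corresponding value with the parties exchanged.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{TD}}
Take $\epsilon$ so small that $\delta\le1/2$, and put $\ell:=\lceil n(2\psi(\delta)+\epsilon)\rceil$. We check the three conditions for Alice's commitment. The same arguments apply to Bob's.

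\noindent{\bf Step 1:} Proof of (VER).

When both parties are honest, the count in \eqref{test} is a sum of $n$ independent and identically distributed indicators. Given $i\in J\cap I_B$ and $i\notin I_A$, the pair $(\sigma_i,t_i)$ has distribution $\mu_P(s)\omega(s,t)\bar\nu(t)$. Since $i\in I_A$ has probability $\epsilon$, the mean of the fraction in \eqref{test} is within $\epsilon$ of its target. By Hoeffding's inequality, all tests pass and $|J_A|,|J_B|\le2\epsilon n$, except with negligible probability.

\noindent{\bf Step 2:} Proof of (BIN).

Let ${\cal B}$ be the Hamming ball of radius $\delta n$ around Alice's true sequence $\ts^n$. It is fixed before Bob announces $g$. Hence $g$ is injective on ${\cal B}$ except with probability at most $|{\cal B}|^22^{-\ell}\le2^{-\epsilon n}$.

Apply \eqref{sb} to each of Alice's two openings. Except with negligible probability, if both are accepted, then both strings lie in ${\cal B}$. They have the same value under $g$, so they are equal. Her message in (IV) then forces $m=m'$.

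\noindent{\bf Step 3:} Bob's uncertainty about $\sigma^n$.

Let Alice be honest and Bob arbitrary. We may assume that he is deterministic. Let $\tilde t_i$ be the classes of his letters, and let $\tilde Q$ be the empirical distribution of his inputs. Define
\begin{gather*}
\Omega_\epsilon(s,t):=(1-\epsilon)\mu_P(s)\,\omega(s,t)+\frac{\epsilon}{|\cS|}\sum_{s'}\bar\mu(s')\,\omega(s',t),\\
q_\epsilon(s|t):=\frac{\Omega_\epsilon(s,t)}{\sum_{s'}\Omega_\epsilon(s',t)},\qquad
\varphi_\epsilon(t):=-\sum_s\Omega_\epsilon(s,t)\log q_\epsilon(s|t).
\end{gather*}
All $\Omega_\epsilon(s,t)$ are positive. By continuity of entropy, $\varphi_\epsilon(t)$ has a limit $\varphi_0(t)$ as $\epsilon\to0$, and $\sum_t\nu_Q(t)\varphi_0(t)=H(S|T)_{P,Q}$.

Given the past and Bob's input $y$, the probability that $\sigma_i=s$ and his letter is $b=(y,v)$ equals $\Omega_\epsilon(s,t(b))\,d(b)$. His inputs depend only on his earlier letters. So, given all his letters, $\sigma^n$ has distribution $\prod_iq_\epsilon(\sigma_i|\tilde t_i)$.

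Put $Z:=-\sum_i\log q_\epsilon(\sigma_i|\tilde t_i)$. Its terms are bounded, and their conditional means given the past sum to $n\sum_t\nu_{\tilde Q}(t)\varphi_\epsilon(t)$. Alice sends her message in (IV) only if Bob has passed her test in (II). We apply Azuma's inequality, and \eqref{sa} with the parties exchanged. Except with negligible probability, whenever she sends that message,
\begin{align}
Z\ge n\big(H(S|T)_{P,Q}-\delta'\big),\qquad
\delta':=\epsilon+\sum_t\big(\delta\,\varphi_\epsilon(t)+\nu_Q(t)\,|\varphi_\epsilon(t)-\varphi_0(t)|\big).\label{Z}
\end{align}
Note that $\delta'\to0$ as $\epsilon\to0$.

\noindent{\bf Step 4:} Proof of (CON).

Let $E_0$ consist of Bob's letters and Alice's random choices for (II) and (III). Let
\begin{align*}
E_1:=\big(J_B,\ (\sigma_i)_{i\in J_B},\ g(\sigma^n),\ I_A,\ (s_i)_{i\in I_A}\big),
\end{align*}
where an entry is empty if an abort prevents its use. The pair $E=(E_0,E_1)$ determines all communication before Alice's message in (IV), and it determines whether she sends that message. Because $E$ includes her test data, it also determines her decision as a function of Bob's later messages. So Bob's final view is a function of $(E,f,M_A\oplus f(\sigma^n))$ if she sends that message, and of $E$ otherwise. The distribution of $(E,\sigma^n)$ does not depend on $M_A$.

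Let ${\cal G}$ be the event that she sends that message, $|I_A|\le2\epsilon n$, and \eqref{Z} holds. The probability that she sends it outside ${\cal G}$ is negligible. On ${\cal G}$, the variable $E_1$ has at most $2^{\ell+2n\psi(2\epsilon)}$ values, and the conditional probability of $\sigma^n$ given $E_0$ is $2^{-Z}$. Hence
\begin{align}
\sum_e\max_\sigma\Pr[\sigma^n=\sigma,\ E=e,\ {\cal G}]\le2^{\ell+2n\psi(2\epsilon)-n(H(S|T)_{P,Q}-\delta')}.\label{guess}
\end{align}
Choose
\begin{align*}
k_A:=\max\Big\{0,\ \big\lfloor n\big(H(S|T)_{P,Q}-\delta'-2\psi(2\epsilon)-\epsilon\big)-\ell\big\rfloor\Big\}.
\end{align*}
If $k_A=0$, there is only one message and (CON) holds. Otherwise, apply Proposition \ref{LHL} conditionally on ${\cal G}$, and multiply the bound by $\Pr[{\cal G}]$. By \eqref{guess}, replacing $f(\sigma^n)$ on ${\cal G}$ by an independent uniform string changes the distribution of Bob's view by at most $\frac12 2^{-\epsilon n/2}$. After this replacement, his view depends on $M_A$ only if Alice sends her message outside ${\cal G}$. So $\delta_{\CON,A}$ is negligible.

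As $\epsilon\to0$, the rate $\lim_nk_A/n$ tends to $H(S|T)_{P,Q}$. With the symmetric choice of $k_B$, Bob's rate tends to $H(T|S)_{P,Q}$.

\noindent{\bf Step 5:} Time sharing.

By Carath\'eodory's theorem, each point of $\cC$ is dominated by a convex combination of three such rate pairs. We run the three protocols on consecutive blocks of proportional lengths with independent randomness, and split each message into three parts. An opening is accepted if all its parts are accepted.

For fixed messages, a dishonest party attacking one block can simulate the honest party in the other blocks. The errors in (VER) and (BIN) therefore add by the union bound. Those in (CON) add by changing the parts of the message one at a time. All errors remain exponentially small. \hfill$\blacksquare$

\section{Conclusion}
We have determined the commitment capacity region of every finite two-way channel under active attacks, with a strong converse. Independent inputs and time sharing are optimal, so adaptive inputs give no gain in rate. Active attacks enter the formula through the restriction to rigid distributions. These form a union of faces of the simplex, which is a single face for a one-way channel but can encode the independent sets of any graph.

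Two extensions are not covered here. The first is to continuous alphabets, as treated in \cite{Hayashi} for one-way channels. The second is to unfair channels, where a dishonest party has inputs or outputs that an honest party lacks. There the rigid distribution given by Lemma \ref{L1} need not be available to an honest party, so our two bounds need not meet.

\appendices
\section{Proof of Lemma \ref{L1}}
Put $r(s):=\sum_t\omega(s,t)>0$ and $\hat\omega_s:=\omega(s,\cdot)/r(s)$. The vectors $\hat\omega_s$ are distinct probability vectors. With the Euclidean norm, define
\begin{align*}
\Phi(P):=\sum_s\mu_P(s)\,r(s)\,\|\hat\omega_s\|^2.
\end{align*}
For an attack $(\tP,K)$ on $P$, put $m(\ts,s):=\mu_{\tP}(\ts)\,r(\ts)\,K(s|\ts)$. Then $\sum_sm(\ts,s)=\mu_{\tP}(\ts)r(\ts)$. Summing \eqref{att} over $t$ gives $\sum_{\ts}m(\ts,s)=\mu_P(s)r(s)$. So \eqref{att} reads $\sum_{\ts}m(\ts,s)(\hat\omega_{\ts}-\hat\omega_s)=0$ for each $s$. Expanding the squares yields
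\begin{align}
\Phi(\tP)-\Phi(P)=\sum_{\ts,s}m(\ts,s)\,\|\hat\omega_{\ts}-\hat\omega_s\|^2.
\end{align}
Thus $\Phi(\tP)\ge\Phi(P)$, with equality exactly for trivial attacks. This proves (iii).

The attacks on $P$ form a nonempty compact set. Choose one, $(\tP,K)$, that maximizes $\Phi(\tP)$. If $(P',K')$ is an attack on $\tP$, then $P'$ together with $K'$ followed by $K$ is an attack on $P$. Hence $\Phi(P')\le\Phi(\tP)$, and $(P',K')$ is trivial. This proves (i).

For (ii), let the support of $P'$ be contained in that of $P$. Write $P=\rho P'+(1-\rho)P''$ with $\rho>0$ and $P''\in{\cal P}(\cX)$. If $(\tP',\lambda')$ solves \eqref{lin} for $P'$, then
\begin{align*}
\big(\rho\tP'+(1-\rho)P'',\ \rho\lambda'+(1-\rho)\,{\rm diag}(\mu_{P''})\big)
\end{align*}
solves \eqref{lin} for $P$. Since $P$ is rigid, $\lambda'$ is diagonal. \hfill$\blacksquare$

\section{Proof of Lemma \ref{L2}}
Let ${\cal A}_\eta$ be the set of pairs $(\tP,\lambda)$ with $\lambda\ge0$ that satisfy \eqref{lin} up to an error $\eta$. It is nonempty and closed, and the first family of constraints makes it bounded. Let $\Delta(\eta)$ be the maximum over ${\cal A}_\eta$ of the continuous function
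\begin{align*}
\sum_{\ts\ne s}\lambda(\ts,s)+\max_s|\mu_{\tP}(s)-\mu_P(s)|.
\end{align*}
On ${\cal A}_0$, rigidity makes $\lambda$ diagonal. Since the rows of $\omega$ are nonzero, \eqref{lin} then gives $\mu_{\tP}=\mu_P$. So the function vanishes on ${\cal A}_0$. The compact sets ${\cal A}_\eta$ decrease to ${\cal A}_0$ as $\eta\to0$, and hence $\Delta(\eta)\to0$. \hfill$\blacksquare$

\end{document}
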